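\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{THEOREM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb{Z}}
\newcommand\m{\mathfrak{m}}
\newcommand\W{\mathsf{W}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\Rad{\operatorname{Rad}}
\newcommand\df{\operatorname{def}}
\newcommand\qbin[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Tame block algebras of type $G(r,p,n)$]{Tame block algebras of Hecke algebras of type $G(r,p,n)$ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 16G20, 16G60}

\begin{abstract}
We determine the representation type of all block algebras of Hecke algebras of type $G(r,p,n)$ with $q\ne1$, over any algebraically closed field, and give the exact list of Morita classes of the tame ones. This includes type $D$ in characteristic two.
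\end{abstract}

\maketitle

\section{Introduction}

Hecke algebras of reflection groups govern the Harish-Chandra series of finite groups of Lie type in non-defining characteristic. By Drozd's dichotomy, one can hope to describe all modules over a block only if the block has finite or tame representation type, so it is natural to look for these blocks. Erdmann and Nakano \cite{EN} found them in type $A$. Ariki \cite{Ar17} found them in type $B$, and in type $D$ when the characteristic is not two.

Throughout, $K$ is an algebraically closed field of characteristic $\ell\ge0$, the Hecke parameter $q\in K^\times$ is different from $1$, and \emph{tame} excludes finite type. We write $L(m_0,\dots,m_s)$ for the Brauer graph algebra of a straight line whose vertices have multiplicities $m_0,\dots,m_s$ in this order. The Brauer graph algebra of a single loop is
\[
\Gamma(N)=K\langle x,y\rangle/(x^2,\,y^2,\,(xy)^N-(yx)^N).
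\]

\begin{THEOREM}[Ariki \cite{Ar17,Ar18}]\label{old}
Suppose that $\ell\neq2$. A non-simple block of a Hecke algebra of classical type is Morita equivalent to $L(1,\dots,1)$ if it is of finite type, and to $L(2,1,2)$, $L(2,2,1)$, $L(2,2,2)$ or $\Gamma(1)$ if it is tame.
\end{THEOREM}

It was expected in \cite{Ar18} that tame blocks remain Brauer graph algebras for wider classes of cyclotomic Hecke algebras and cyclotomic quiver Hecke algebras. Ariki, Song and Wang \cite{ASW} confirmed this for type $G(r,1,n)$ with parameters in one $q$-orbit, and they determined the representation type of these blocks. They left open which orderings of the multiplicities occur \cite[Remark 8.6]{ASW}. For quiver Hecke algebras of affine type $C$, the expectation fails \cite{AHSW}.

In this paper we treat the Hecke algebras $H(r,p,n)$ of the whole series $G(r,p,n)$, with no assumption on $\ell$. The main new case is $\ell\mid p$, whose first instance is type $D$ in characteristic two. In this case a block of finite type may be covered by a wild block of type $G(r,1,n)$, so the answer does not follow from Clifford theory.

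Two more families of algebras appear. Take the quiver with vertices $1,2$, loops $u_1,u_2$ and arrows $\mu:1\to2$, $\mu':2\to1$. For $N\ge2$, impose that $u=u_1+u_2$ is central and that
\[
\Sigma(N):\ \ \mu\mu'=u_1^2,\ \ \mu'\mu=u_2^2,\ \ u^N\mu=u^N\mu'=0;\qquad
\Sigma^*(N):\ \ u_1^2=0,\ \ \mu'\mu=u_2^N.
\]
For $N=2$ these algebras occur in affine type $C$ \cite{AHSW}. Let $P$ be the largest power of $\ell$ dividing $p$, with $P=1$ if $\ell=0$.

\begin{THEOREM}\label{main}
Fix $K$ and $P$, and let $r,p,n$ and the parameters vary. The Morita classes of tame blocks of $H(r,p,n)$ are exactly those of the following algebras.
\begin{itemize}
\item[(1)] If $P=1$:
\begin{itemize}
\item[(a)] $L(\mathbf m)$ for any ordering $\mathbf m$ of $(1,m,\dots,m)$, where $m\ge2$ occurs at least twice;
\item[(b)] $\Gamma(1)$; $L(2,2,2)$ and $L(2,4)$ if $\ell\ne2$; $L(3,3)$ if $\ell\ne3$.
\end{itemize}
\item[(2)] If $P>1$:
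\begin{itemize}
\item[(a)] $L(\mathbf m)$ for any ordering $\mathbf m$ of $(1,b,bP,\dots,bP)$, where $b\ge1$, the entry $bP$ occurs $s\ge1$ times, and $(b,s)\ne(1,1)$;
\item[(b)] $L(1,P-1,P-1)$ and $L(P-1,1,P-1)$ if $P\ge3$;
\item[(c)] $L(2,3)$ if $P=3$ or $7$; $L(3,3)$ if $P=4$; $L(2,4)$ if $P=5$;
\item[(d)] $\Gamma(1)$, $\Sigma(2)$ and the group algebra of the alternating group $\mathfrak A_4$ if $P=2$;
\item[(e)] $\Gamma(1)$, $\Gamma(\frac{P+1}2)$, $\Sigma(P)$ and $\Sigma^*(P)$ if $P$ is odd.
\end{itemize}
\end{itemize}
Every non-simple block of finite type is a Brauer tree algebra whose tree is a straight line.
\end{THEOREM}

Theorems \ref{known} and \ref{table} below tell the representation type of any given block. All algebras in Theorem \ref{main} except $\Sigma(P)$ and $\Sigma^*(P)$ are Brauer graph algebras, and these two are not. Thus Ariki's expectation holds for $G(r,p,n)$ when $\ell\nmid p$, and it has counterexamples in every positive characteristic. For the classical types we obtain the case missing from Theorem \ref{old}.

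\begin{THEOREM}\label{classical}
Suppose that $\ell=2$. Hecke algebras of type $A$, $B$ and $D$ have no tame blocks, and their non-simple blocks of finite type are Morita equivalent to $L(1,\dots,1)$. A block of type $D$ that is covered by a block of type $B$ of defect $d$ is simple if $d\le1$, non-simple of finite type if $d=2$, and wild if $d\ge3$.
\end{THEOREM}

We take the classification for $G(r,1,n)$ from \cite{EN,Ar17,ASW} as input, and we follow the strategy of \cite{Ar17,ASW}: reduce to dominant weights, then propagate wildness from small blocks. The new tool is Proposition \ref{model}, which gives a graded presentation of most blocks when $\ell\mid p$. It is similar in spirit to Cohen's splitting of Khovanov's arc algebras in characteristic two \cite{Co}. To pass from derived classes to Morita classes we use \cite{AZ,OZ} and the silting method of \cite{Ar18,AHSW}.

\section{Preliminaries}

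\subsection{}
Let $p\mid r$ and $f(X)=\prod_{k=1}^{r/p}(X^p-\xi_k)$ with $\xi_k\in K^\times$. The \textbf{Ariki--Koike algebra} $H_n$ is generated by $T_0,\dots,T_{n-1}$, subject to the braid relations of type $B$, $f(T_0)=0$, and $(T_k-q)(T_k+1)=0$ for $k\ge1$. Put $X_1=T_0$ and $X_{k+1}=q^{-1}T_kX_kT_k$. We grade $H_n$ by $\Z/p\Z$, with $\deg T_0=1$ and $\deg T_k=0$ for $k\geq1$.

The \textbf{Hecke algebra of type $G(r,p,n)$} is the degree zero part $H(r,p,n)$, where $n\geq1$. It is generated by $T_0^p$, $T_0^{-1}T_1T_0$ and $T_1,\dots,T_{n-1}$ \cite{Ar95}. (We do not consider the extra parameter that exists for $n=2$ and $p$ even.) The symmetrizing form of $H_n$ \cite{MM} is homogeneous, so $H(r,p,n)$ is symmetric. Types $A$, $B$, $D$ are the cases $(r,p)=(1,1),(2,1),(2,2)$.

Let $e$ be the order of $q$. Note that $e\ne2$ if $\ell=2$. Let $I\subseteq K^\times$ be the union of the $q$-orbits of the roots of $f$. Joining $i$ to $qi$ gives a Dynkin diagram whose components are cycles $A^{(1)}_{e-1}$, or lines $A_\infty$ if $e=\infty$. After naming a vertex $0$, we write $k$ for its multiple by $q^k$, and $\delta$ for the null root of its cycle. Let $m_i=Pa_i$ be the multiplicity of $i$ as a root of $f$, and put $\Lambda=\sum m_i\Lambda_i$.

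The blocks $B(\beta)$ of the algebras $H_n$ are labeled by the weights $\Lambda-\beta$ of $V(\Lambda)$ \cite{LM}. By \cite{BK1} (see \cite{Ros} for several $q$-orbits), $B(\beta)$ is the cyclotomic quiver Hecke algebra $R^\Lambda(\beta)$. This is the quotient of the quiver Hecke algebra $R(\beta)$, with generators $e(\nu),y_k,\psi_k$ and polynomials $Q_{ij}(x,y)=\pm(x-y)^{-(\alpha_i,\alpha_j)}$ for $i\neq j$, by the relations $y_1^{m_{\nu_1}}e(\nu)=0$. Here
\[
Y_k:=1-y_k=\sum\nolimits_\nu\nu_k^{-1}X_ke(\nu).
\]
For $\beta=\sum\beta_i\alpha_i$, let $J$ be the support of $\beta$ and put $M=\{i\in J\mid m_i>0\}$. If $\beta_i=1$, then $y_{(i)}$ denotes the central element which is $y_k$ on $e(\nu)$ when $\nu_k=i$.

The usual $\Z$-grading of $R^\Lambda(\beta)$ is called the \emph{$z$-grading}. A word $\nu=(i_1^{k_1},\dots,i_s^{k_s})$ defines a divided power projective module $\Pi_\nu$ and a vector $F_{i_s}^{(k_s)}\cdots F_{i_1}^{(k_1)}v_\Lambda$ in the module $V(\Lambda)$ over the quantum group with parameter $z$. Let $\langle\nu,\nu'\rangle$ be the pairing of two such vectors, for the form in which $v_\Lambda$ has norm one and $E_i$ is adjoint to $F_i$. By \cite{BK2,KK},
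\begin{equation}\label{dim}
\dim_z\Hom(\Pi_\nu,\Pi_{\nu'})=z^{\df\beta}\langle\nu,\nu'\rangle,\qquad \df\beta=(\Lambda,\beta)-(\beta,\beta)/2 .
\end{equation}
We write $[k]=(z^k-z^{-k})/(z-z^{-1})$. All pairings below are computed from the commutation relation of $E_i$ and $F_j$. For the functors of induction $F_i$ and restriction $E_i$, if $k=\langle h_i,\Lambda-\beta\rangle\ge0$, then
\begin{equation}\label{sl2}
E_iF_i\simeq F_iE_i\oplus \mathrm{id}^{\oplus k}\quad\text{on $B(\beta)$-modules},
\end{equation}
where the copies of $\mathrm{id}$ are embedded by the unit followed by $1,y_{n+1},\dots,y_{n+1}^{k-1}$ \cite{CR,KK}.

\subsection{}
An algebra is wild if it has a wild quotient or a wild idempotent subalgebra. A local algebra that needs three generators is wild. Put $\W=K[x,y]/(x^2,xy^2,y^3)$. If $\m=(x,y)$, then $K[x,y]/\mathfrak a$ surjects onto $\W$ whenever $\mathfrak a\subseteq(x^2)+\m^3$. The next lemma is standard; (2) is a variant of a criterion in \cite{Ar17}.

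\begin{lem}\label{wild}
{\rm(1)} The algebra $\W$ is wild. So is its category of graded modules, for any grading by a finite cyclic group in which $x$ and $y$ are homogeneous.

{\rm(2)} Let $A=\bigoplus_{k\ge0}A_k$ be graded, with $A_0=Ke_1$ or $A_0=Ke_1\oplus Ke_2$. Then $A$ is wild if, for some $k>0$, either $\dim e_1A_ke_1\ge3$, or $\dim e_1A_ke_1\ge2$ and $e_1A_ke_2\ne0$.
\end{lem}
\begin{proof}
A Galois covering of a non-wild algebra is not wild \cite{DS}. In the $\Z^2$-covering of $\W$, take the vertex $(0,0)$ and the three arms
\[
(0,1);\qquad (-1,0),\,(-1,2),\,(-2,2);\qquad (0,-1),\,(1,-1),\,(1,-2),\,(2,-2).
\]
The full subcategory on these vertices is the path category of a wild tree, which gives (1). For (2), two layers at distance $k$ in the $\Z$-covering of $A$ form a wild hereditary category.
\end{proof}

\subsection{}
We recall the classification for $G(r,1,n)$. Put $\theta_s=\alpha_0+\dots+\alpha_s$ for $s\geq1$, and $\rho=\alpha_{-1}+2\alpha_0+\alpha_1$. Our tables are to be read up to reversing the numbering of the vertices. In them, $J$ is a whole cycle only if $\beta$ is written as a multiple of $\delta$.

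\begin{thm}[\cite{EN,Ar17,ASW}]\label{known}
Let $\Lambda$ be any dominant weight, let $\Lambda-\beta$ be dominant, and suppose that $J$ is non-empty and connected. Then $R^\Lambda(\beta)$ is wild, except in the following cases.
\[
\begin{array}{l|l|l}
\beta&\Lambda|_J&\text{basic algebra}\\ \hline
\alpha_0&m\Lambda_0,\ m\ge2&K[x]/(x^m)\\
\theta_s&\Lambda_0+m\Lambda_s,\ m\geq1&L(m,\dots,m,1),\ s+1\text{ edges}\\
\delta&\Lambda_0&L(1,\dots,1),\ e-1\text{ edges}\\
\delta\ \ (e=2)&2\Lambda_0&\Gamma(1)\\
\delta\ \ (e=2)&\Lambda_0+\Lambda_1&L(2,1,2)\\
2\delta\ \ (e=2)&\Lambda_0&L(2,2,1)\\
\rho\ \ (\ell\ne2)&2\Lambda_0&L(2,2,2)\\
2\alpha_0+\alpha_1\ \ (\ell\ne3)&3\Lambda_0&L(3,3)\\
2\alpha_0\ \ (\ell\ne2)&4\Lambda_0&L(2,4)
\end{array}
\]
\end{thm}

The case $e=\infty$ is included, since $R^\Lambda(\beta)$ then also occurs for a large finite $e$. If $J$ is disconnected, $R^\Lambda(\beta)$ is Morita equivalent to the tensor product of the algebras of the components. The next lemma handles this case.

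\begin{lem}\label{tensor}
A tensor product of at least two algebras from the last column of Theorem \ref{known} is wild, unless it is $K[x]/(x^2)\otimes K[x]/(x^2)=\Gamma(1)$.
\end{lem}
\begin{proof}
Each factor has an idempotent subalgebra that surjects onto $K[x]/(x^2)$. Hence three factors give a wild algebra. If one of two factors has a local idempotent subalgebra of dimension at least three, we obtain $\W$ or a local algebra with three generators. Otherwise both factors are of the form $L(1,\dots,1)$. If one has two or more edges, it has $L(1,1,1)$ as an idempotent subalgebra. This is the double covering of $K[y]/(y^3)$, so Lemma \ref{wild}(1) applies.
\end{proof}

\section{Graded Clifford theory}

\subsection{}
From now on, \emph{degree} refers to the induced $\Z/P\Z$-grading of $H_n$. Since $x\mapsto x^P$ is injective on $K$, each $e(\nu)$ is a polynomial in $X_1^P,\dots,X_n^P$. Thus $e(\nu)$ has degree $0$ and $Y_k$ has degree $1$.

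Let $D(\beta)=D^\Lambda(\beta)$ be the degree zero part of $B(\beta)$. It is a symmetric algebra. As $X_1$ is a unit of degree one, $D(\beta)$-modules are the same as graded $B(\beta)$-modules. We put $D(0)=K^P$, so that this also holds for $\beta=0$.

Let $U$ be the group of $(p/P)$-th roots of unity. It acts on $H_n$ by scaling $T_0$, and it acts freely on $I$, preserving $\Lambda$. Let $S\subseteq U$ be the stabilizer of $\beta$.

\begin{lem}\label{clifford}
The algebra $H(r,p,n)$ is the product of the algebras $D(\beta)^S$, where $\beta$ runs over representatives of the $U$-orbits. Each $D(\beta)^S$ is Morita equivalent to $D(\beta)\rtimes S$. Its blocks are mutually isomorphic and have the representation type of $D(\beta)$.
\end{lem}
\begin{proof}
The first claim holds because $H(r,p,n)=(\prod_\beta D(\beta))^U$. The unit $X_1^P\in D(\beta)$ affords a faithful character of $S$, which gives the Morita equivalence. As $|S|$ is invertible in $K$, the algebras $D(\beta)$ and $D(\beta)\rtimes S$ have the same type. Finally, $X_1$ permutes the blocks of $D(\beta)^S$ by conjugation. An orbit sum of block idempotents is central in $H_n$ and $U$-invariant, so there is only one orbit.
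\end{proof}

\begin{prop}\label{derived}
If $\Lambda-\beta'=s_i(\Lambda-\beta)$, then $D(\beta)$ and $D(\beta')$ are derived equivalent. In particular, they have the same representation type.
\end{prop}
\begin{proof}
The Chuang--Rouquier complex $\Theta_i$ \cite[\S6.1, Theorem 6.4]{CR} is a two-sided tilting complex between $B(\beta)$ and $B(\beta')$. Its terms are cut out of the bimodules of iterated $i$-induction and $i$-restriction by symmetrizers and antisymmetrizers in the $T_k$, $k\geq1$. Its differentials come from the counit of adjunction, which is multiplication. All of these have degree zero, so $\Theta_i$ is a complex of graded bimodules.

The dual complex is then graded, and the evaluation and coevaluation maps are homogeneous quasi-isomorphisms. Hence $\Theta_i$ induces a derived equivalence of the categories of graded modules (compare \cite{Ma}). The last claim follows from \cite{Ri,Kr}.
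\end{proof}

\subsection{}
The algebra $D(\beta)$ is not a $z$-graded subalgebra of $B(\beta)$. However, it usually has a graded model.

\begin{prop}\label{model}
Suppose that $P>1$ and $\ell\nmid\beta_i$. Consider the central element $t=\beta_i^{-1}\sum_\nu\sum_{k:\,\nu_k=i}y_ke(\nu)$ of $R(\beta)$, and put
\[
A(\beta)=R(\beta)[v]\big/\big(t,\ (y_1^P-v)^{a_{\nu_1}}e(\nu)\text{ for all }\nu\big),
\]
where $v$ is central of $z$-degree $2P$. Then
\[
D(\beta)\simeq A(\beta),\qquad B(\beta)\simeq A(\beta)\otimes_{K[v]}K[t]\quad\text{with }v=-t^P .
\]
\end{prop}
\begin{proof}
The relations of $R(\beta)$ are invariant under adding the same central element to every $y_k$. Hence $R(\beta)=R'\otimes K[t]$, where $R'\simeq R(\beta)/(t)$ is generated by the elements $e(\nu)$, $\psi_k$ and $y_k'=y_k-t$. Since $y_1^P=y_1'^P+t^P$, the second isomorphism follows. In particular, $\dim A(\beta)=\dim B(\beta)/P=\dim D(\beta)$.

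Define a $\Z$-grading of $R'$, called the weight, as follows. The element $y_k'$ has weight $1$. The element $\psi_ke(\nu)$ has weight $-1$ if $\nu_{k+1}=\nu_k$, weight $1$ if $\nu_{k+1}=q\nu_k$, and weight $0$ otherwise. In the explicit isomorphism of \cite[\S4]{BK1}, we have $\psi_ke(\nu)=(T_k+g)h^{-1}e(\nu)$, where $g$ and $h$ are homogeneous rational functions of $X_k,X_{k+1}$. The degree of $g$ is $0$, and that of $h$ is $1,-1,0$ in the three cases. Moreover, $T=1-t$ is an average of the $Y_k$, hence a central unit of degree one, and $y_k'=T-Y_k$. So an element of $R'$ of weight $d$ has degree $d$ in $B(\beta)$.

We therefore obtain a homomorphism $R'[v]\to D(\beta)$ which sends $x$ of weight $d$ to $xT^{-d}$, and $v$ to $1-T^{-P}$. It sends $y_1'^P-v$ to $(1-Y_1^P)T^{-P}=y_1^PT^{-P}$, so it factors through $A(\beta)$. It is surjective because $R'$ and $T$ generate $B(\beta)$. Comparing dimensions finishes the proof.
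\end{proof}

Thus $A(\beta)/(v)=B(\beta)/(t)$, and $A(\beta)$ and $B(\beta)$ have the same simple modules. The modules $\Pi_\nu$ are defined over $A(\beta)$, and \eqref{dim} gives
\begin{equation}\label{dimA}
\dim_z\Hom_{A(\beta)}(\Pi_\nu,\Pi_{\nu'})=z^{\df\beta-P+1}\langle\nu,\nu'\rangle/[P].
\end{equation}

The first half of the next lemma is the familiar description of these endomorphism rings by iterated Grassmannian bundles.

\begin{lem}\label{corner}
Let $\nu=(i_1^{k_1},\dots,i_s^{k_s})$ with distinct letters. Then $\End_{B(\beta)}(\Pi_\nu)$ is the commutative algebra generated by the coefficients of monic polynomials $\chi_j(y)$ of degree $k_j$, subject to the conditions
\[
\chi_j\ \ \text{divides}\ \ g_j=y^{m_{i_j}}\prod\nolimits_{h<j}\chi_h^{-(\alpha_{i_h},\alpha_{i_j})}\qquad(1\le j\le s).
\]
To obtain $\End_{A(\beta)}(\Pi_\nu)$, adjoin $v$, replace $y^{m_{i_j}}$ by $(y^P-v)^{a_{i_j}}$, and require that the roots of the polynomial attached to the vertex $i$ have sum zero.
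\end{lem}
\begin{proof}
We have $e(\nu)R(\beta)e(\nu)=\bigotimes_j NH_{k_j}$, a tensor product of nil-Hecke algebras. It is a matrix algebra over the polynomial ring in the coefficients of the $\chi_j=\prod(y-y_k)$, where $k$ runs over the $j$-th group of strands. Pulling the first strand of this group to the far left and back shows that $g_j$ vanishes on it. In the nil-Hecke algebra, this relation generates the same ideal as the coefficients of the remainder of $g_j$ modulo $\chi_j$.

So the stated algebra surjects onto $\End(\Pi_\nu)$. Its dimension is $\prod_j\binom{\deg g_j}{k_j}$, which agrees with \eqref{dim}. The same argument gives a surjection for $A(\beta)$, and it becomes the previous isomorphism after applying $\otimes_{K[v]}K[t]$.
\end{proof}

\begin{lem}\label{propagate}
Suppose that $P>1$, that $\Lambda-\beta$ is dominant, and that $0\ne\gamma\le\beta$. Let $\Lambda'=\sum m_i'\Lambda_i$ with $0\le m_i'\le m_i$. Then $D(\beta)$ is wild in each of the following cases.
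\begin{itemize}
\item[(1)] All $m_i'$ are divisible by $P$, and $D^{\Lambda'}(\gamma)$ is wild.
\item[(2)] All $m_i'$ are at most $1$, and $R^{\Lambda'}(\gamma)$ is wild.
\item[(3)] We have $\gamma_j=0$ for some $j\in M$, and $R^{\Lambda'}(\gamma)$ is wild.
\end{itemize}
\end{lem}
\begin{proof}
We first show that $D(\beta)$ is wild if $D(\gamma)$ is. Let $\eta=\beta-\gamma\ne0$. Then
\[
(\Lambda-\gamma,\eta)=(\Lambda-\beta,\eta)+(\eta,\eta)>0,
\]
because both terms are non-negative, and the second vanishes only if $\eta$ is a sum of null roots, in which case the first is positive. So $\langle h_i,\Lambda-\gamma\rangle>0$ for some $i$ in the support of $\eta$.

By \eqref{sl2}, the homogeneous map $B(\gamma)\to\epsilon B(\gamma+\alpha_i)\epsilon$ is a split injection of bimodules, where $\epsilon$ is the idempotent of $i$-induction. The degree zero part of a retraction is again a retraction. Hence every $D(\gamma)$-module is a direct summand of the restriction of its induction to $D(\gamma+\alpha_i)$. This implies that $D(\gamma+\alpha_i)$ is wild \cite{EN}, and we continue by induction on $\eta$.

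In case (1), $D(\gamma)$ surjects onto $D^{\Lambda'}(\gamma)$. In case (2), it surjects onto $R^{\Lambda'}(\gamma)$, because $B(\gamma)=\sum_kD(\gamma)Y_1^k$ and $Y_1$ maps to $1$.

In case (3), use $A(\gamma+\alpha_j)$ with $t=y_{(j)}$. Let $\epsilon$ be the sum of the $e(\nu)$ with $\nu_1=j$, and put $C=\epsilon B(\gamma+\alpha_j)\epsilon$. Then $C/(t)$ is a quotient of $\epsilon A(\gamma+\alpha_j)\epsilon$. As in Lemma \ref{corner}, $C/(t)$ is also a quotient of $R^{\Lambda''}(\gamma)$, where $m_i''=m_i-(\alpha_i,\alpha_j)$ for $i\ne j$. By \eqref{dim}, $\dim C=m_j\dim R^{\Lambda''}(\gamma)$, and $t^{m_j}=0$ in $C$. Hence $C/(t)\simeq R^{\Lambda''}(\gamma)$, which surjects onto $R^{\Lambda'}(\gamma)$. So $D(\gamma+\alpha_j)$ is wild, and $\gamma+\alpha_j\le\beta$.
\end{proof}

\section{Derived equivalence classes of tame block algebras}

By Lemma \ref{clifford} and Proposition \ref{derived}, the representation type of every block is determined by the dominant weights. For $P=1$ we have $D(\beta)=B(\beta)$, and Theorem \ref{known} and Lemma \ref{tensor} give the answer. In this section we assume $P>1$.

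\begin{thm}\label{table}
Let $\beta\ne0$ and let $\Lambda-\beta$ be dominant. Then $D(\beta)$ is wild, except in the following cases. Here $a,b\ge1$, and $i,j,k$ are distinct and pairwise non-adjacent.
\[
\begin{array}{r|l|l|l}
&\beta&\frac1P\Lambda|_J&\text{basic algebra of }D(\beta)\\ \hline
1&\alpha_0&a\Lambda_0&K[x]/(x^a)\\
2&\alpha_i+\alpha_j&\Lambda_i+b\Lambda_j&K[x]/(x^{bP})\\
3&\alpha_i+\alpha_j+\alpha_k\ \ (P=2)&\Lambda_i+\Lambda_j+\Lambda_k&\Gamma(1)\\
4&\theta_s&\Lambda_0+b\Lambda_s&L(b,bP,\dots,bP,1),\ s+1\text{ edges}\\
5&\delta&\Lambda_0&L(1,\dots,1),\ e-1\text{ edges}\\
6&\delta\ \ (e=2)&2\Lambda_0&\Gamma(1)\\
7&\delta\ \ (e=2)&\Lambda_0+\Lambda_1&\Sigma(P)\\
8&2\alpha_0\ \ (P\ge4)&\Lambda_0&K[x]/(x^{(P-1)/2})\text{ if }\ell\neq2,\\
&&&L(1,P/2-1,1)\text{ if }\ell=2\\
9&2\alpha_0\ \ (P=2,3)&2\Lambda_0&\Sigma(2),\ L(2,3)\text{ respectively}\\
10&2\alpha_0+\alpha_1\ \ (P\ge3)&\Lambda_0&K[x]/(x^{P-1})\\
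11&\rho&\Lambda_0&L(1,P-1,P-1)\\
12&3\alpha_0\ \ (P=7)&\Lambda_0&L(2,3)\\
13&3\alpha_0+\alpha_1\ \ (P=5)&\Lambda_0&L(2,4)\\
14&3\alpha_0+2\alpha_1+\alpha_2\ \ (P=4)&\Lambda_0&L(3,3)
\end{array}
\]
\end{thm}

Brauer tree algebras are of finite type, and all other Brauer graph algebras are tame. The algebra $\Sigma(N)$ is tame by Lemma \ref{sigma} below.

\subsection{}
We begin with multiples of a simple root.

\begin{lem}\label{nilhecke}
Theorem \ref{table} holds for $\beta=k\alpha_0$ with $k\geq2$.
\end{lem}
\begin{proof}
Put $a=a_0$, so that $2k\le aP$. The algebra $B(\beta)$ is a graded matrix algebra over the algebra $Z$ of monic divisors $\chi$ of $(Y^P-1)^a$ of degree $k$.

If $\ell\nmid k$, we use Lemma \ref{corner} for $A(\beta)$. If $k=\ell$, we argue as follows. Let $\hat Z$ be the $\Z$-graded $K[w^{\pm1}]$-algebra of monic divisors $\chi=Y^k-c_1Y^{k-1}+\dots+(-1)^kc_k$ of $(Y^P-w)^a$. Both $w$ and $c_k$ are homogeneous units, of degrees $P$ and $k$. So graded $Z$-modules, $\Z$-graded $\hat Z$-modules, and $\Z/k\Z$-graded modules over $Z'=\hat Z/(c_k-1)$ form equivalent categories.

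\emph{Case $k=2$, $\ell\ne2$.} Here $\chi=y^2-u$ and $y^P-v\equiv u^hy-v$, where $h=(P-1)/2$. For $a=1$ we get $K[u]/(u^h)$. For $a=2$ we get $K[u,v]/(v^2+u^P,u^hv)$, which is $L(2,3)$ if $P=3$ and surjects onto $\W$ if $P\ge5$. For $a\ge3$ the relations lie in $\m^3$.

\emph{Case $k=2=\ell$.} Repeated squaring gives $Y^P-w\equiv c_1^{P-1}Y+u$ modulo $\chi$, where $u$ is the sum of $w$ and an even polynomial in $c_1$. So $Z'$ is generated by the odd element $c_1$ and the even element $u$. For $a=1$ we get $K[c_1]/(c_1^{P-1})$, whose double covering is $L(1,P/2-1,1)$. For $a=2$ we get
\[
Z'=K[u,c_1]/(u^2-c_1^{2P-2},\,c_1^{2P-1}),
\]
whose double covering is $\Sigma(2)$ if $P=2$. If $a=2$ and $P\ge4$, or if $a\ge3$, then $Z'$ has the graded quotient $\W$.

\emph{Case $k=3$, $a=1$.} Here $P\ge7$. Define $h_j$ by $\sum h_jx^j=(1-c_1x+c_2x^2-c_3x^3)^{-1}$. A monic cubic with these coefficients divides a polynomial $Y^P-w$ if and only if $h_{P-2}=h_{P-1}=0$, and then $w=h_P$.

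If $\ell\ne3$, we set $c_1=0$ and obtain $K[c_2,c_3]/(h_{P-2},h_{P-1})$. We have $h_5=-2c_2c_3$ and $h_6=c_3^2-c_2^3$, while $h_j\in\m^3$ for $j\ge7$. So we get $L(2,3)$ for $P=7$, and the quotient $\W$ for $P\ge8$.

If $\ell=3$, we set $c_3=1$. Modulo $(c_1,c_2)^3$, the series equals
\[
(1-x^9)^{-1}\sum\nolimits_{j=0}^2(c_1x-c_2x^2)^j(1-x^3)^{2-j}.
\]
The sum has degree at most $6$ in $x$, and $9\mid P$. Hence $h_{P-2},h_{P-1}\in\m^3$, and $Z'$ has the graded quotient $\W$.

By Lemma \ref{propagate}(1), the only case left is $k=3$, $P=3$, $a=2$. Then $Y^3-w\equiv c_1Y^2-c_2Y+(1-w)$, so $Z'$ has three homogeneous generators and no linear relation. The separated quiver of its threefold covering is the complete bipartite graph $K_{3,3}$, which is wild.
\end{proof}

\subsection{}
We compute the algebras in the other rows, using Proposition \ref{model}.

\emph{Rows 1--3, 10, 13, 14.} Here the weight multiplicity is one, so Lemma \ref{corner} gives the basic algebra. Rows 1--3 are immediate with $t=y_1$. More generally, let $\Lambda|_J=P\Lambda_0$ and let $\beta$ be $k\alpha_0+\alpha_1$ or $3\alpha_0+2\alpha_1+\alpha_2$. Take for $t$ the last dot. Then every $\chi_j$ is divisible by $y$, so $v=0$. Dividing by $y$, we obtain Morita equivalences
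\begin{equation}\label{descent}
D(k\alpha_0+\alpha_1)\sim R^{(P-1)\Lambda_0}((k-1)\alpha_0),\qquad
D(3\alpha_0+2\alpha_1+\alpha_2)\sim R^{(P-1)\Lambda_0}(2\alpha_0+\alpha_1).
\end{equation}
Theorem \ref{known} now gives rows 10, 13 and 14.

\emph{Row 4.} Up to commuting non-adjacent letters, the words with $e(\nu)\neq0$ are $(0,\dots,j-1,s,s-1,\dots,j)$ for $0\le j\le s$. Call the idempotents $e_j$. By \eqref{dimA}, the Cartan matrix is that of $L(b,bP,\dots,bP,1)$. The space $e_{j-1}Ae_j$ is generated by a single crossing $\mu_j$ over the central elements. The reverse crossing $\mu_j'$ composes with it, in either order, to $\pm x_j$, where $x_j=y_{(j)}-y_{(j-1)}$.

Put $\xi=y_{(0)}^P-v$ and $\eta=y_{(s)}^P-v=\xi+\sum x_j^P$. Lemma \ref{corner} gives the following relations, and the remaining $x_h$ vanish on each $e_j$:
\[
\begin{array}{ll}
\text{on }e_0:&\xi x_1=0,\quad \eta^b=\xi^b+x_1^{bP}=0;\\
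\text{on }e_j\ (0<j<s):&\xi=0,\quad x_jx_{j+1}=0,\quad \eta^b=x_j^{bP}+x_{j+1}^{bP}=0;\\
\text{on }e_s:&\xi=0,\quad x_s^{bP+1}=0.
\end{array}
\]
So $\mu_j,\mu_j'$ and $\xi e_0$ generate the basic algebra. After rescaling, they satisfy the relations of $L(b,bP,\dots,bP,1)$, and the dimensions agree.

\emph{Rows 5 and 6.} If $M=\{0\}$, every word with $e(\nu)\neq0$ starts with $0$, so $t=y_1$ and
\begin{equation}\label{delta}
A(\delta)\simeq R^{\Lambda_0}(\delta)\otimes K[v]/(v^{a_0}).
\end{equation}
By Lemma \ref{tensor}, this is wild outside rows 5 and 6.

\emph{Row 7.} Take $t=y_{(0)}$ and put $u=y_{(1)}$. Then $v=0$ on $e(0,1)$ and $v=u^P$ on $e(1,0)$, so $u^P\psi_1=0$. Also $\psi_1^2=-u^2$. Hence $\Sigma(P)$ surjects onto $A(\delta)$, and both have dimension $4P+4$.

\emph{Row 11.} The weight multiplicity is two. Take $t=y_{(1)}$, $\nu=(0,1,-1,0)$ and $\nu'=(0^2,1,-1)$. The pairings $\langle\nu,\nu\rangle$, $\langle\nu,\nu'\rangle$, $\langle\nu',\nu'\rangle$ are $[P]^2$, $[P][P-1]$, $[P][P-1][2]$. So $\Pi_\nu$ and $\Pi_{\nu'}$ are the indecomposable projectives.

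On $e(\nu)$ we have $y_1=y_2=y_3=v=0$, and \eqref{sl2} gives $\End(\Pi_\nu)=K[y_4]/(y_4^P)$. Put $u=y_{(-1)}$. Lemma \ref{corner} gives $\End(\Pi_{\nu'})=K[u,u']/(uu',(u+u')^{P-1})$, where $\chi_1=y(y-u-u')$.

By the Serre relation, $\Pi_{\nu'}\simeq\Pi_{(0,1,0,-1)}$. So $\psi_3$ gives arrows $\mu,\mu'$ with $\mu\mu'=\pm y_4e(\nu)$, and the elements $(\mu\mu')^j\mu$ with $j\le P-2$ form a basis of the off-diagonal space. The central element $u$ vanishes on $e(\nu)$, so it kills $\mu$ and $\mu'$. The element $\mu'\mu$ is nonzero, as the algebra is symmetric. It has $z$-degree two and is killed by $u$, so it is a multiple of $u'$. These are the relations of $L(1,P-1,P-1)$.

\subsection{}
Next we give a short list of wild algebras.

\begin{lem}\label{tests}
The algebra $D^\Lambda(\gamma)$ is wild in the following cases. In {\rm(3)--(7)}, the support of $\gamma$ is not a whole cycle.
\begin{itemize}
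\item[(1)] $\gamma=\alpha_i+\alpha_j$ with $i\neq j$ and $a_i\ge2$, where $a_j\ge2$, or $a_j=1$ and $(\alpha_i,\alpha_j)=-2$.
\item[(2)] $\Lambda=P\Lambda_0$ and $\gamma=\delta+\alpha_0$.
\item[(3)] $\Lambda=2P\Lambda_0$ and $\gamma=2\alpha_0+\alpha_1$.
\item[(4)] $P=3$, $\Lambda=3\Lambda_0+3\Lambda_1$ and $\gamma=2\alpha_0+\alpha_1$.
\item[(5)] $P=2$, $\Lambda=2\Lambda_0+2\Lambda_1$ and $\gamma=\rho$.
\item[(6)] $P=2$, $\Lambda=2\Lambda_0+2\Lambda_s$ and $\gamma=2\theta_s$.
\item[(7)] $\Lambda=P\Lambda_0$, and one of the following holds:
\begin{itemize}
\item[(a)] $P=7$ and $\gamma=3\alpha_0+\alpha_1$;
\item[(b)] $P=5$ and $\gamma=3\alpha_0+2\alpha_1+\alpha_2$;
\item[(c)] $P=4$ or $5$, and $\gamma=\alpha_{-1}+3\alpha_0+\alpha_1$;
\item[(d)] $P=3$ and $\gamma=\alpha_{-1}+3\alpha_0+2\alpha_1+\alpha_2$;
\item[(e)] $P=2$ and $\gamma=\alpha_{-2}+2\alpha_{-1}+3\alpha_0+2\alpha_1+\alpha_2$.
\end{itemize}
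\end{itemize}
\end{lem}
\begin{proof}
In (1) and (3), Lemma \ref{corner} for the words $(i,j)$ and $(0^2,1)$ gives
\[
K[y,v]/\big(v^{a_i},\,(y^P-v)^{a_j}y^{-(\alpha_i,\alpha_j)}\big),\qquad
K[y,v]/\big(v^2,\,y^{P-1}(y^P-2v)\big).
\]
Both surject onto $\W$.

Consider (2) with $e=2$, so that $P\ge3$. Take $\nu=(0,1,0)$ and $t=y_2$. By \eqref{sl2}, $\End_A(\Pi_\nu)$ is commutative and generated by $y_1,y_3$, and $y_1^2=0$. Since $\langle\nu,\nu\rangle=[2][P]^2$, there is no other quadratic relation. So it surjects onto $\W$.

Cases (7a) and (7b) follow from \eqref{descent} and Theorem \ref{known}. In (7c), the word $\nu=(0^3,1,-1)$ has $\langle\nu,\nu\rangle=\qbin{P}{3}[3]^2$. The coefficient of $z^4$ in \eqref{dimA} is at least $3$, so Lemma \ref{wild}(2) applies. In (7d), take $\nu=(0^3,1^2,2,-1)$ and $t=y_{(-1)}$. Then $\chi_1=y^3$, and $\End_A(\Pi_\nu)$ is the basic algebra of $R^{3\Lambda_0}(2\alpha_0+\alpha_1)$, which is wild for $\ell=3$.

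For (2) with $e\ge3$, and for (4), (5) and (7e), we use two words.
{\small
\[
\begin{array}{c|l|l|c|c|c}
&\nu&\nu'&\langle\nu,\nu\rangle&\langle\nu,\nu'\rangle&\df\gamma\\ \hline
(2)&(0,1,\dots,e-1,0)&(0^2,1,\dots,e-3,e-1,e-2)&[2][P]^2&[P][P-1]&2P-1\\
(4)&(1,0^2)&(0^2,1)&[3]\qbin42&[3]^2&6\\
(5)&(1,0^2,-1)&(0^2,1,-1)&[2]^2[3]&[2]^2&4\\
(7\mathrm e)&(0,1,2,-1,-2,0,1,-1,0)&(0^2,1^2,2,-1,0,-2,-1)&[2]^3&[2]&3
\end{array}
\]}%
In each case $\End(\Pi_{\nu'})$ is positively graded with one-dimensional part of $z$-degree zero. This follows from Lemma \ref{corner} in the first three cases, and from $\langle\nu',\nu'\rangle=[2]^3$ in the last. By \eqref{dimA}, Lemma \ref{wild}(2) applies to $\End_A(\Pi_\nu\oplus\Pi_{\nu'})$, with $k=4$ in case (4) and $k=2$ otherwise.

In (6), Proposition \ref{model} is not available. Take $\nu=(0^2,\dots,(s-2)^2,s-1,s^2,s-1)$. Then $\df\gamma=4$ and $\langle\nu,\nu\rangle=[2]^2[3]+[2]^2=[2]^4$. So $\End_B(\Pi_\nu)$ is local and needs at least four generators. It equals $\epsilon B(\gamma)\epsilon$ for an idempotent $\epsilon\in D(\gamma)$ commuting with $Y_n$: take the product of the nil-Hecke idempotents $-\psi_kY_{k+1}e(\nu)$ of the doubled letters. Then $\epsilon B(\gamma)\epsilon$ is generated by $\epsilon D(\gamma)\epsilon$ and $Y_n\epsilon$. Hence the local algebra $\epsilon D(\gamma)\epsilon$ needs at least three generators.
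\end{proof}

\subsection{}
We finish the proof of Theorem \ref{table}. Suppose that $D(\beta)$ is not wild. We use Lemma \ref{propagate}(1) without further mention. Dominance means that
\[
2\beta_i\le m_i+\beta_{i-1}+\beta_{i+1}\quad\text{for all }i .
\]
So, on each component of $J$, the maximum of $\beta_i$ is attained at a vertex of $M$.

\emph{(i) $J$ is disconnected.} Let $\gamma$ be obtained from $\beta$ by deleting any one component. By Lemma \ref{propagate}(3), $R^\Lambda(\gamma)$ is not wild. Every $m_i$ is divisible by $\ell$, so only the first row of Theorem \ref{known} can occur for the components of $\gamma$. By Lemma \ref{tensor}, $\beta$ is a sum of two or three non-adjacent simple roots, and all $m_i$ with $i\in J$ equal $2$ if there are three. By Lemma \ref{tests}(1), we are in row 2 or 3.

\emph{(ii) $J$ is a cycle.} By Lemma \ref{tests}(2), $\beta=\delta$. If $|M|=1$, then \eqref{delta} gives row 5 or 6. If $|M|\ge2$, then $e=2$ by Lemma \ref{propagate}(2) and Theorem \ref{known}, and Lemma \ref{tests}(1) gives row 7.

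\emph{(iii) $J$ is an interval, and $\beta_i=1$ on $J$.} Both ends of $J$ lie in $M$. If $|M|\ge3$, let $\gamma$ be the part of $\beta$ between two consecutive elements of $M$. Then $R^\Lambda(\gamma)$ is wild, contradicting Lemma \ref{propagate}(3). So $|M|\le2$, and Lemma \ref{tests}(1) gives row 1 or 4.

In the remaining cases, $J$ is an interval and $k=\beta_0\ge2$ is the maximum, with $0\in M$.

\emph{(iv) There is $j\in M$ with $j\ne0$.} We derive a contradiction.
\begin{itemize}
\item If $m_0\ge4$, then $R^\Lambda(2\alpha_0)$ is wild because $\ell\mid m_0$. Apply Lemma \ref{propagate}(3).
\item If $m_0=3$, then $P=3$, and we may assume $\beta_1\ge1$. If $j=1$, apply Lemma \ref{tests}(4). Otherwise apply Lemma \ref{propagate}(3) to $R^{3\Lambda_0}(2\alpha_0+\alpha_1)$.
\item If $m_0=2$ and $\beta_{-1},\beta_1\ge1$, then $P=2$. If $j=\pm1$, apply Lemma \ref{tests}(5). Otherwise apply Lemma \ref{propagate}(3) to $R^{2\Lambda_0}(\rho)$.
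\item If $m_0=2$ and, say, $\beta_{-1}=0$, dominance forces $\beta_0=\beta_1=\dots=\beta_s=2$, where $s$ is the next element of $M$. Apply Lemma \ref{tests}(6).
\end{itemize}

\emph{(v) $M=\{0\}$.} If $a_0\ge2$, then $\beta=k\alpha_0$ by Lemma \ref{tests}(3), and Lemma \ref{nilhecke} applies. Let $a_0=1$. Dominance says that the sequences
\[
\lambda^\pm=(\beta_0-\beta_{\pm1},\ \beta_{\pm1}-\beta_{\pm2},\ \dots),
\]
read as far as the ends of $J$, are partitions of $k$ with $\lambda_1^++\lambda_1^-\le P$. For $k=2$ we get rows 8, 10 and 11. Let $k\ge3$. Then $P\le7$ by Lemma \ref{nilhecke}.
\begin{itemize}
\item If $P=7$, Lemma \ref{tests}(7a) gives $\beta=k\alpha_0$, which is row 12.
\item If $P=4$ or $5$, Lemma \ref{tests}(7c) allows us to assume $\lambda^-=(k)$. For $P=4$ this forces $\lambda^+=(1^3)$, which is row 14. For $P=5$, either $\lambda^+=(2,1)$, which is row 13, or $\lambda^+=(1^k)$, which Lemma \ref{tests}(7b) excludes.
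\item If $P=3$, we may assume $\lambda_1^+=1$ and $\lambda_1^-\le2$. Lemma \ref{tests}(7d) excludes this.
\item If $P=2$, then $\lambda^\pm=(1^k)$. Lemma \ref{tests}(7e) excludes this.
\end{itemize}
This proves Theorem \ref{table}. \qed

\section{Computation of the Morita classes}

Now let $P\ge1$ be arbitrary. We determine $D(\beta)$ for all $\beta$ in the non-wild Weyl group orbits. We write $\Lambda-\beta^+$ for the dominant weight in the orbit of $\Lambda-\beta$. An algebra derived equivalent to a local algebra is Morita equivalent to it \cite[Theorem 2.26]{AI}, so only the non-local algebras need attention.

\subsection{}
We start with the Brauer graph algebras.

\begin{prop}\label{lines}
If $D(\beta^+)$ is Morita equivalent to $L(\mathbf m)$, then $D(\beta)$ is Morita equivalent to $L(\mathbf m')$ for some reordering $\mathbf m'$ of $\mathbf m$. Every algebra in Theorem \ref{main}{\rm(1a), (2a), (2b)} occurs in this way.
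\end{prop}
\begin{proof}
We may assume that there are at least two edges. By \cite{AZ,OZ}, $D(\beta)$ is Morita equivalent to a Brauer graph algebra with the same numbers of vertices and edges, and with the same multiplicities. Its graph is therefore a tree.

Suppose that it has three or more edges. Then $P=1$, or we are in row 4 or 5. In these rows $\beta^+\not\equiv0$ modulo $\ell$, and reflections preserve this property because $\Lambda\equiv0$. So $D(\beta)$ is $B(\beta)$ or $A(\beta)$. The anti-involution fixing the generators fixes every simple module \cite{KL}, so the quiver is symmetric. A vertex of valency at least three would give an arrow with no reverse arrow. Hence the tree is a line.

A line is determined by its Cartan matrix, so it remains to compute Cartan matrices. For (2b), take $\beta=\alpha_{-1}+P\alpha_0+\alpha_1$, which is in the orbit of $\rho$. The words $(0^P,1,-1)$ and $(0,1,-1,0^{P-1})$ both have norm $[P]^2$, and their pairing is $[P]$. By \eqref{dimA}, we get $L(P-1,1,P-1)$.

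For (1a) and (2a), let $\Lambda=P\Lambda_0+m\Lambda_s$ with $m=bP$ and $e\ge s+2$. We view the classes of projective $B(\beta)$-modules in the Fock space, whose basis of multipartitions is orthonormal for the Cartan pairing \cite{Ar96}. Each indecomposable class is a non-negative integral combination of multipartitions, and one of its coefficients equals one \cite{DJM}.

A multipartition with residues in $\{0,\dots,s\}$ consists of $P$ single rows and $m$ single columns. For $0\le c\le s+1$, write $x_c$ for the row of length $c$ and $x_c^*$ for the column of length $s+1-c$. Their $\mathfrak{sl}_{s+2}$-weights are $\varepsilon_c$ and $-\varepsilon_c$. The operator $F_c$ sends $x_c$ to $x_{c+1}$ and $x^*_{c+1}$ to $x_c^*$. Projective classes are invariant under permuting the rows and permuting the columns. We denote the sum over an orbit by a monomial in braces.

The orbit of $\Lambda-\theta_s$ contains the weight $(P-1)\varepsilon_g-(m-1)\varepsilon_h$ for any $g\ne h$. The orbit sums of this weight are
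\[
\omega_c=\{x_g^{P-1}x_c\,(x_h^*)^{m-1}x_c^*\}\qquad(0\le c\le s+1).
\]
The squared norm of $\omega_c$, divided by $P$, is $b$ for $c=g$, is $1$ for $c=h$, and is $bP$ otherwise.

Given $c\le s$, write $\{c,c+1\}=\{c',c''\}$ with $c'\ne h$ and $c''\ne g$. Then $\{x_g^{P-1}x_{c'}(x_h^*)^{m-1}x^*_{c''}\}$ is the only orbit sum of its weight, so it is the class of a projective module. Applying $F_c$ or $E_c$ shows that $\omega_c+\omega_{c+1}$ is the class of a projective module. These $s+1$ vectors span the weight space of $V(\Lambda)$, and their span contains no $\omega_c$. So they are the indecomposable classes.

The Cartan matrix of $D(\beta)$ is their Gram matrix divided by $P$. It is that of the line with multiplicity $b$ at position $g$, multiplicity $1$ at position $h$, and $bP$ elsewhere.
\end{proof}

For $P=1$, the last part answers the question in \cite[Remark 8.6]{ASW}.

\subsection{}
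The derived class in the next lemma was found for $N=2$ in \cite{AHSW}.

\begin{lem}\label{sigma}
Let $N\ge2$, and suppose that $\Sigma(N)$ is symmetric, as it is in rows 7 and 9. Then $\Sigma(N)$ is tame, and the basic algebras derived equivalent to it are $\Sigma(N)$ and $\Sigma^*(N)$. Neither is special biserial.
\end{lem}
\begin{proof}
The algebra $\Sigma(N)$ is generated by the idempotent $e_1$ and the element $u_1-u_2+\mu-\mu'$, whose square is zero. So it is not wild, by \cite{CB}. Its separated quiver is $\tilde A_3$, so it is tame. In both algebras, arrows are unique up to scalars modulo $\Rad^2$, and neither $u_2^2$ nor $u_2\mu'$ lies in $\Rad^3$. So they are not special biserial.

We compute the irreducible left mutations. Let $\Pi_1,\Pi_2$ be the indecomposable projectives. For $\Sigma(N)$, by symmetry, it suffices to consider $T=(\Pi_1\to\Pi_2)$, given by the arrow. We have $\End(\Pi_j)=K[u]/(u^{N+2})$ and
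\[
\Hom(\Pi_2,T)=\End(\Pi_2)/(u^2),\qquad \Hom(T,\Pi_2)=u^N\End(\Pi_2).
\]
Further, $\End(T)$ consists of the pairs $(g,h)$ with $g\equiv h$ modulo $u^N$, taken modulo the multiples of $(u^2,u^2)$. It has the basis $1,u,(0,u^N),(0,u^{N+1})$. The generators of the two $\Hom$ spaces compose to $u^N$ on $\Pi_2$ and to $(0,u^N)$ on $T$. Hence $\End(T\oplus\Pi_2)\simeq\Sigma^*(N)$.

For $\Sigma^*(N)$, the right mutation at the vertex $1$ gives back $\Sigma(N)$. So does the left mutation, because both algebras have anti-involutions fixing the vertices. At the vertex $2$, take $T'=(\Pi_2\to\Pi_1)$. Here $\End(\Pi_1)=K[u,c]/(u^2,c^2)$ with $c=\mu\mu'$, and
\[
\Hom(\Pi_1,T')=\End(\Pi_1)/(c),\qquad\Hom(T',\Pi_1)=c\End(\Pi_1).
\]
The null-homotopic endomorphisms of $T'$ are the multiples of $(u^N,c)$. So $\End(T')=K[u]/(u^{N+2})$, in which $(0,c)=-u^N$. Hence $\End(\Pi_1\oplus T')\simeq\Sigma^*(N)$.

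Modulo the central element $u$, both algebras become Nakayama algebras. By \cite{EJR}, they have finitely many two-term tilting complexes. As the pair is closed under mutation, they are tilting discrete by \cite[Theorem 1.2]{AM}. Every tilting complex is then obtained from a shift of the algebra by iterated irreducible left mutation, and the claim follows as in \cite[\S3.3]{Ar18}.
\end{proof}

\begin{prop}\label{sigmaoccurs}
Both $\Sigma(P)$ and $\Sigma^*(P)$ occur in the orbit of row 7. Only $\Sigma(2)$ occurs in the orbit of row 9 with $P=2$.
\end{prop}
\begin{proof}
In row 7, take $\beta=(P+1)\alpha_0+\alpha_1$. The words $(1,0^{P+1})$ and $(0^P,1,0)$ have pairing $[2][P]$. So $D(\beta)$ has two nonzero projectives with a two-dimensional $\Hom$ space. The Cartan entries of $\Sigma(P)$ are at least $P\ge3$, so $D(\beta)$ is Morita equivalent to $\Sigma^*(P)$.

In row 9, $B(\beta)$ has one simple module, so conjugation by $X_1$ swaps the two simple $D(\beta)$-modules. This excludes $\Sigma^*(2)$, whose two indecomposable projectives have non-isomorphic endomorphism algebras.
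\end{proof}

\section{Tame block algebras with a non-trivial stabilizer}

\begin{prop}\label{stabilizer}
Suppose that $S\ne1$ and that $D(\beta)$ is neither wild nor semisimple. Then $D(\beta)^S$ is Morita equivalent to one of
\[
\Gamma(\tfrac{P+1}2)\ \ (P\text{ odd}),\quad L(2,1,2)\ \ (P=1),\quad L(1,\tfrac{P-1}2,1)\ \ (P>1\text{ odd}),\quad K\mathfrak A_4\ \ (P=2).
\]
\end{prop}
\begin{proof}
By uniqueness, $\beta^+$ is $S$-stable. Let $J$ and $M$ refer to $\beta^+$. The group $S$ acts freely on $M$, and no non-trivial element of $S$ stabilizes an interval. Theorems \ref{known} and \ref{table} and Lemma \ref{tensor} leave two possibilities.

\emph{(i) We have $e=2$, $S=\{\pm1\}$, $\beta^+=\delta$ and $\Lambda|_J=P\Lambda_0+P\Lambda_1$.} Since $q\in S$, the $S$-stable element $\beta$ is a sum of null roots. So $\beta=\delta$ and $n=2$. The algebra $D(\delta)$ is basic of dimension $4P+4$, and $S$ swaps its two simple modules. Hence $C=D(\delta)^S$ is local and symmetric of dimension $2P+2$. As $X_1^{2P}$ is a scalar on this block, $C$ is generated by $x=T_1+1$ and $y=X_1^{-1}xX_1$, and $x^2=y^2=0$.

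If the two alternating words of length $k$ are linearly dependent modulo $\Rad^{k+1}C$, multiplying by $x$ and $y$ shows that $\Rad^{k+1}C=0$. So the radical layers have dimensions $1,2,\dots,2,1$, and the socle is $\Rad^{P+1}C$. The symmetrizing form takes the same value on $(xy)^N$ and $(yx)^N$, where $N=(P+1)/2$. Hence these elements are equal, and $C\simeq\Gamma(N)$.

\emph{(ii) The element $\beta^+$ is the sum of one $S$-orbit of non-adjacent simple roots.} If $m$ is the common value of their $m_i$, then $(P,m,|S|)$ is $(1,2,2)$, or $(P,P,2)$ with $P>1$ odd, or $(2,2,3)$. The algebra $B(\beta^+)$ is a matrix algebra over
\[
Z=\bigotimes\nolimits_{j\in M}K[Y_{(j)}]/(Y_{(j)}-1)^m,\qquad Y_{(j)}=1-y_{(j)},
\]
and $S$ permutes the factors.

We have $q\notin S$, so the vertices in any $S$-orbit of $I$ are pairwise non-adjacent. Thus we can pass from $\beta$ to $\beta^+$ by steps, each of which is the product of the commuting reflections in one $S$-orbit. For non-adjacent $j,j'$, the crossing $F_jF_{j'}\to F_{j'}F_j$ and its mates are isomorphisms \cite{KK}. By the braid relation and the definition of mates, they commute with the natural transformations used to build $\Theta_j$ and $\Theta_{j'}$. So $\Theta_j\Theta_{j'}\simeq\Theta_{j'}\Theta_j$.

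Twisting by $S$ permutes the complexes $\Theta_j$. Hence the composite complex of each step is isomorphic to its twists, and it induces a homogeneous $S$-equivariant isomorphism of centers. The center of $B(\beta)$ is therefore $Z$, with the same grading and the same action.

Let $Z_0$ be the degree zero part of $Z$. The algebra $D(\beta)$ is derived equivalent to the local algebra $Z_0$, so it is a matrix algebra over $Z_0$. By dimension, its center is the degree zero part of the center of $B(\beta)$. Automorphisms of $D(\beta)$ that fix the center are inner. Moreover, $H^2(S,Z_0^\times)=0$, because $S$ is cyclic of order prime to $\ell$. Hence $D(\beta)\rtimes S$ is Morita equivalent to $Z_0\rtimes S$.

In the three cases, $Z_0\rtimes S$ is $\Gamma(1)\rtimes S$ with $S$ swapping the generators, the group algebra of the dihedral group of order $2P$, and $K\mathfrak A_4$. The first two are $L(2,1,2)$ and $L(1,\frac{P-1}2,1)$.
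\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{clifford}, we must list the algebras $D(\beta)^S$ for which $D(\beta)$ is not wild. If $\beta^+=0$, they are semisimple. Otherwise $D(\beta^+)$ is given by Theorem \ref{known} and Lemma \ref{tensor} for $P=1$, and by Theorem \ref{table} for $P>1$. For $S=1$, Section 5 gives the Morita classes in each orbit. For $S\ne1$, Proposition \ref{stabilizer} gives them. Collecting the Brauer tree algebras and the tame algebras, we obtain the stated lists.

Conversely, every row of both tables, and the exceptional product in Lemma \ref{tensor}, occurs with $p=P$ for suitable $q$ and $f$. Propositions \ref{lines} and \ref{sigmaoccurs} then give all the listed algebras except two. The algebra $\Gamma(\frac{P+1}2)$ occurs in $H(2P,2P,2)$ with $q=-1$. The algebra $K\mathfrak A_4$ occurs in $H(6,6,3)$ with $\ell=2$ and $q^3\ne1$.
\end{proof}

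\section{Hecke algebras of type $D$ in characteristic two}

\begin{proof}[Proof of Theorem \ref{classical}]
Since $\ell=2$, we have $e\ne2$. In types $A$ and $B$, we have $P=1$ and the level is at most two. Only the first three rows of Theorem \ref{known} remain, and they give $L(1,\dots,1)$. The exceptional product in Lemma \ref{tensor} would need $e=2$ or a higher level. Now apply Proposition \ref{lines}.

In type $D$, we have $P=2$, $S=1$ and $\Lambda=2\Lambda_0$. By Theorem \ref{table}, $D(\beta)$ is not wild exactly when $\beta^+$ is $0$, $\alpha_0$, $\delta$, or $\rho$ with $e\ge5$. The defects are $0,1,2,2$. The basic algebras are $K\times K$, $K$, the line $L(1,\dots,1)$ with $e-1$ edges, and $L(1,1,1)$.

It remains to see that no other dominant weight has defect at most two. If $\Lambda-\beta$ is dominant, then
\[
2\df\beta=2\beta_0+(\Lambda-\beta,\beta)\ge2\beta_0,
\]
and $\beta_0$ is the largest coefficient of $\beta$. If $\beta_0\le1$, then $\beta$ is $0$, $\alpha_0$ or $\delta$. If $\beta_0=2=\df\beta$, then $\Lambda-\beta$ is orthogonal to every $\alpha_i$ with $i\in J$. So $J$ is not a whole cycle, and $\beta=\rho$.
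\end{proof}

The two blocks $B(\delta)$ and $B(\rho)$ of type $B$ are wild by Theorem \ref{known}, although they cover blocks of type $D$ of finite type. By Lemma \ref{clifford}, this cannot happen when $\ell\neq2$.

\begin{thebibliography}{AHSW}

\bibitem[AI]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. London Math. Soc. \textbf{85} (2012).

\bibitem[AM]{AM} T.~Aihara and Y.~Mizuno, \emph{Classifying tilting complexes over preprojective algebras of Dynkin type}, Algebra Number Theory \textbf{11} (2017).

\bibitem[AZ]{AZ} M.~Antipov and A.~Zvonareva, \emph{Brauer graph algebras are closed under derived equivalence}, Math. Z. \textbf{301} (2022).

\bibitem[Ar95]{Ar95} S.~Ariki, \emph{Representation theory of a Hecke algebra of $G(r,p,n)$}, J. Algebra \textbf{177} (1995).

\bibitem[Ar96]{Ar96} S.~Ariki, \emph{On the decomposition numbers of the Hecke algebra of $G(m,1,n)$}, J. Math. Kyoto Univ. \textbf{36} (1996).

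\bibitem[Ar17]{Ar17} S.~Ariki, \emph{Representation type for block algebras of Hecke algebras of classical type}, Adv. Math. \textbf{317} (2017); arXiv:1512.06358.

\bibitem[Ar18]{Ar18} S.~Ariki, \emph{Tame block algebras of Hecke algebras of classical type}, arXiv:1805.08341.

\bibitem[AHSW]{AHSW} S.~Ariki, B.~Hudak, L.~Song and Q.~Wang, \emph{Representation type of higher level cyclotomic quiver Hecke algebras in affine type C}, arXiv:2402.09940.

\bibitem[ASW]{ASW} S.~Ariki, L.~Song and Q.~Wang, \emph{Representation type of cyclotomic quiver Hecke algebras of type $A^{(1)}_\ell$}, Adv. Math. \textbf{434} (2023); arXiv:2302.14477.

\bibitem[BK1]{BK1} J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009).

\bibitem[BK2]{BK2} J.~Brundan and A.~Kleshchev, \emph{Graded decomposition numbers for cyclotomic Hecke algebras}, Adv. Math. \textbf{222} (2009).

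\bibitem[CR]{CR} J.~Chuang and R.~Rouquier, \emph{Derived equivalences for symmetric groups and $\mathfrak{sl}_2$-categorification}, Ann. of Math. \textbf{167} (2008).

\bibitem[Co]{Co} J.~Cohen, \emph{An exceptional splitting of Khovanov's arc algebras in characteristic 2}, arXiv:2209.01705.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Functorial filtrations and the problem of an idempotent and a square-zero matrix}, J. London Math. Soc. \textbf{38} (1988).

\bibitem[DJM]{DJM} R.~Dipper, G.~James and A.~Mathas, \emph{Cyclotomic $q$-Schur algebras}, Math. Z. \textbf{229} (1998).

\bibitem[DS]{DS} P.~Dowbor and A.~Skowro\'nski, \emph{On Galois coverings of tame algebras}, Arch. Math. \textbf{44} (1985).

\bibitem[EJR]{EJR} F.~Eisele, G.~Janssens and T.~Raedschelders, \emph{A reduction theorem for $\tau$-rigid modules}, Math. Z. \textbf{290} (2018).

\bibitem[EN]{EN} K.~Erdmann and D.~Nakano, \emph{Representation type of Hecke algebras of type $A$}, Trans. Amer. Math. Soc. \textbf{354} (2002).

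\bibitem[KK]{KK} S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules via Khovanov--Lauda--Rouquier algebras}, Invent. Math. \textbf{190} (2012).

\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009).

\bibitem[Kr]{Kr} H.~Krause, \emph{Stable equivalence preserves representation type}, Comment. Math. Helv. \textbf{72} (1997).

\bibitem[LM]{LM} S.~Lyle and A.~Mathas, \emph{Blocks of cyclotomic Hecke algebras}, Adv. Math. \textbf{216} (2007).

\bibitem[MM]{MM} G.~Malle and A.~Mathas, \emph{Symmetric cyclotomic Hecke algebras}, J. Algebra \textbf{205} (1998).

\bibitem[Ma]{Ma} A.~Marcus, \emph{Equivalences induced by graded bimodules}, Comm. Algebra \textbf{26} (1998).

\bibitem[OZ]{OZ} S.~Opper and A.~Zvonareva, \emph{Derived equivalence classification of Brauer graph algebras}, Adv. Math. \textbf{402} (2022).

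\bibitem[Ri]{Ri} J.~Rickard, \emph{Derived categories and stable equivalence}, J. Pure Appl. Algebra \textbf{61} (1989).

\bibitem[Ros]{Ros} S.~Rostam, \emph{Cyclotomic quiver Hecke algebras and Hecke algebra of $G(r,p,n)$}, Trans. Amer. Math. Soc. \textbf{371} (2019); arXiv:1609.08908.

\end{thebibliography}

\end{document}
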